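\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sa}{\mathsf{a}}
\title{The Unitary Spectra of Higher-Derivative 3D-Gravity in the First-Order Formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which particles can propagate without ghosts or tachyons in (1+2)-D gravity with independent dreibein and spin connection. The action may violate parity and contain any finite number of derivatives. We assume only that its linearization around flat space has no gauge symmetry besides diffeomorphisms and local Lorentz transformations. We obtain the exact list of unitary spectra: there are at most eight particles, and at most one of them, a scalar, is massless. For the eleven-parameter action quadratic in curvature and torsion, with Chern-Simons and curvature-torsion mixing terms, we give necessary and sufficient unitarity conditions in closed form, including the cases where modes decouple or become massless. This action propagates at most four particles, and never spins 2, 1 and 0 together.
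\end{abstract}

\section{Introduction}

In the gauge approach to gravity, the dreibein and the spin connection are independent potentials, whose field strengths are the torsion and the curvature. In (1+2)-D the Einstein-Cartan action carries no particle, so the whole spectrum is due to the terms added to it. The metric theory already shows how restrictive unitarity is. Topologically massive gravity \cite{DJT} and New Massive Gravity \cite{BHT} propagate healthy gravitons, but for a sign of the Einstein term that excludes a healthy scalar \cite{Ohta}.

The first-order version of this problem was studied by Helay\"el-Neto, de Moraes and Vasquez Otoya \cite{HMV}, for an action with the scalar curvature, three torsion bilinears and a Chern-Simons term. They could not invert the general wave operator, and reported unitarity conditions for two special cases without the Chern-Simons term. The closest work to ours is \cite{HHPVV}, where the operators of \cite{HPV} were used to add curvature-squared terms and to find the conditions on each spin sector at generic couplings. Two questions were left open there: the effect of terms that mix curvature and torsion, and whether massless modes can be unitary. In the parity-even case, several unitary models with a massive graviton were found in \cite{HVH}, and the spectrum and canonical structure were examined in \cite{BC1,BC2}. For the corresponding programme in four dimensions, see \cite{SvN,LHL,BKT}.

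Here we treat all local actions at once, under one assumption: the wave operator is invertible when the Poincar\'e gauge symmetry has been fixed. Within this class we answer both questions of \cite{HHPVV}, and we characterize the unitary spectra at arbitrary derivative order. To our knowledge no such characterization was available. Our main tool is to count the negative eigenvalues of the wave operator, an idea borrowed from the theory of Hermitian matrix polynomials \cite{GLR}.

The paper is arranged as follows. Section 2 sets the notation and reduces the wave operator to three small matrices. Section 3 settles the massless poles. In Section 4 we bound the spectrum at any derivative order and show that every spectrum within the bounds occurs. Section 5 solves the quadratic action, with the model of \cite{HMV} as a special case. Section 6 contains our Concluding Comments.

\section{Basic Results on the Einstein-Cartan Approach}

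We take $\eta=\diag(1,-1,-1)$ and $\epsilon^{012}=1$, and use the dual spin connection:
\begin{equation}
T^a=de^a+\epsilon^a{}_{bc}\,\omega^b\wedge e^c,\qquad
R^a=d\omega^a+\tfrac12\epsilon^a{}_{bc}\,\omega^b\wedge\omega^c .
\end{equation}
Their duals are the matrices $T^{ab}=\frac12\epsilon^{acd}T_{cd}{}^b$ and $F^{ab}=\frac12\epsilon^{acd}R_{cd}{}^b$, and the scalar curvature is $\mathcal R=-2\tr F$. For any matrix $X$, we denote by $X_2,X_1,X_0$ its symmetric traceless, antisymmetric and trace parts, and we put $\langle X,Y\rangle=X_{ab}Y^{ab}$. We split $\omega=\Gamma+K$ into the Levi-Civita connection and the contortion. The dual curvature $G$ of $\Gamma$ is the Einstein tensor up to sign.

The actions to be considered are
\begin{equation}
S=\int d^3x\,e\,\mathcal L(T,F,\nabla T,\nabla F,\dots)
+\frac\mu2\int\Big(\omega_a\wedge d\omega^a+\tfrac13\epsilon_{abc}\,\omega^a\wedge\omega^b\wedge\omega^c\Big),
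\label{action}
\end{equation}
where $\mathcal L$ is a smooth scalar function of finitely many arguments. We expand around a Poincar\'e-invariant solution, which has a flat metric and $K^a=\kappa e^a$. The shift $\omega\to\omega+\kappa e$, familiar from the Mielke-Baekler model \cite{MB}, preserves the form (\ref{action}), so we may take $\kappa=0$. Terms linear in the torsion are thus covered whenever such a vacuum exists.

Let $h$ and $A$ be the fluctuations of $e$ and $\omega$, and define
\begin{equation}
(CX)^{\mu a}=\epsilon^{\mu\nu\rho}\partial_\nu X_\rho{}^a,\qquad
QX=\eta\tr X-X^{T}=\sum_j q_jX_j ,
\end{equation}
with $(q_2,q_1,q_0)=(-1,1,2)$. To first order,
\begin{equation}
A=\Gamma+K,\quad \Gamma=-Q^{-1}Ch,\quad T=QK,\quad G=C\Gamma,\quad F=CA .
\end{equation}
Apart from the Chern-Simons term of $\Gamma$, the action can be rewritten in terms of $\Phi=(K,G)$ and its Levi-Civita derivatives. The vacuum equations remove the constant term and the term $\tr K$. The remaining linear terms are $\tr G$ and total divergences. The bilinear Lagrangian is therefore
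\begin{equation}
L=-\frac a2\langle\Gamma,Q\Gamma\rangle+\frac\mu2\langle\Gamma,G\rangle
+\frac12\sum_ju_j\langle K_j,K_j\rangle+\frac12\langle\Phi,H(\partial)\Phi\rangle ,
\label{L}
\end{equation}
where $a$ is the Einstein coupling and $H$ is a Lorentz-covariant polynomial with no derivative-free $KK$ part. Conversely, covariantizing any Lagrangian (\ref{L}) gives an action (\ref{action}).

For $p^2\neq0$, write $p=xn$ with $n^2=1$, so that $x^2=p^2$. Let $\varepsilon_\pm$ be the transverse vectors on which the curl has eigenvalues $\pm x$, with $\varepsilon_+\cdot\varepsilon_-=-1$. Define
\[
\sigma=-\frac{\varepsilon_+\varepsilon_-+\varepsilon_-\varepsilon_+}{\sqrt2},\qquad
\pi=-\frac{\varepsilon_+\varepsilon_--\varepsilon_-\varepsilon_+}{\sqrt2},
\]
so that $C\sigma=x\pi$ and $C\pi=x\sigma$. We expand $X_j$ in the following tensors $E_j$ of helicity $s$:
\begin{equation}
\begin{aligned}
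s=2:&\quad E_2=\varepsilon_+\varepsilon_+;\\
s=1:&\quad E_2=\frac{\varepsilon_+n+n\varepsilon_+}{\sqrt2},\quad E_1=\frac{\varepsilon_+n-n\varepsilon_+}{\sqrt2};\\
s=0:&\quad E_1=\pi,\quad E_2=\frac{\sigma-\sqrt2\,nn}{\sqrt3},\quad E_0=\frac{\sqrt2\,\sigma+nn}{\sqrt3}.
\end{aligned}
\label{basis}
\end{equation}
Negative helicities follow by exchanging $\varepsilon_\pm$. For real time-like $p$ these tensors are orthogonal, with norm $(-1)^s$. The sum $\J$ of the curls on the two indices is a real symmetric first-order operator. It preserves each $X_j$ and equals $sx$ on helicity $s$.

A gauge transformation reduces $h$ to its components along $\varepsilon_\pm\varepsilon_\pm$ and $\sigma$. Then $\Gamma$ lies along $\varepsilon_\pm\varepsilon_\pm$ and $\pi$. Denoting components by the same letters as the fields, we have $L=\frac12\sum_s\psi_s^\dagger W_s(x)\psi_s$, with
\begin{equation}
\begin{aligned}
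\psi_2&=(\Gamma,K_2), & W_2(0)&=\diag(a,u_2),\\
\psi_1&=(K_2,K_1), & W_1(0)&=\diag(-u_2,-u_1),\\
\psi_0&=(\Gamma,K_1,K_2,K_0), & W_0(0)&=\diag(-a,u_1,u_2,u_0).
\end{aligned}
\label{W0}
\end{equation}
The blocks $W_s$ are Hermitian polynomials in $x$. Since $(x,n,\varepsilon_\pm)$ and $(-x,-n,\varepsilon_\mp)$ describe the same momentum,
\begin{equation}
W_{-s}(x)=W_s(-x)\quad(s=1,2),\qquad W_0(-x)=\Theta W_0(x)\Theta,
\label{parity}
\end{equation}
where $\Theta=\diag(-1,-1,1,1)$.

We call a model \emph{regular} if no $\det W_s$ vanishes identically, that is, if it has no accidental gauge symmetry. Its saturated propagator is the two-point function $i\Pi(p)$ of the gauge-invariant fields $\Phi$. In helicity $s$, $\Pi$ is $W_s^{-1}$ with a factor $x$ for each $\Gamma$ turned into $G$. As usual \cite{SvN}, a model is \emph{unitary} if all poles of $\Pi$ are simple, lie at $p^2=m^2\ge0$, and have positive semidefinite residues for real $p\ne0$. The rank of a residue is the number of particles.

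Since $dp^2=2x\,dx$, away from the light cone unitarity means that every pole $x_0\neq0$ of $W_s^{-1}$ is real and simple, with
\begin{equation}
x_0\operatorname{Res}_{x_0}W_s^{-1}\ge0 .
\label{healthy}
\end{equation}
A block with this property will be called \emph{healthy}. Its poles describe particles of mass $|x_0|$ and helicity $s\operatorname{sgn}x_0$. For $s=0$, the poles $\pm x_0$ describe the same particle. A polynomial change of variables with constant non-zero determinant changes neither the poles nor the ranks and signs of the residues.

\section{A Problem Related to the Massless Poles}

The basis (\ref{basis}) is singular at $p^2=0$, so the massless poles cannot be read off block by block. We first find what unitarity requires of a regular model.

For $j=1,2$, let $X_j$ be one of $K_1,K_2,G_2$. The $(X_j,X_j)$ part of $\Pi$ is a covariant operator on a space of dimension $2j+1$. It is diagonal in helicity, with rational eigenvalues that obey $f_{-s}(x)=f_s(-x)$. By interpolation in $s$, it equals
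\begin{equation}
\sum_{k=0}^{2j}b_k(p^2)\J^k,\qquad\text{so that}\qquad f_s(x)=\sum_{k=0}^{2j}b_k(x^2)(sx)^k,
\label{bk}
\end{equation}
with rational $b_k$. For null $p\ne0$, $\J$ is proportional to the generator of a null rotation, so it is a single nilpotent Jordan block. Its powers up to $2j$ are then independent. Hence each $b_k$ has at most a simple pole at $p^2=0$, with residue $\hat b_k$.

Let $l$ be the least index with $\hat b_l\neq0$, and suppose that $l<2j$. Choose $\xi_0$ with $\J^{2j}\xi_0\neq0$, and put $\xi=\J^{2j-l}\xi_0$ and $\mathcal A=\sum_k\hat b_k\J^k$. Then
\[
\mathcal A\xi=\hat b_l\J^{2j}\xi_0\neq0,\qquad
\langle\xi^*,\mathcal A\xi\rangle=\hat b_l\langle\xi_0^*,\J^{4j-l}\xi_0\rangle=0,
\]
which is impossible for a semidefinite form. Thus only $b_{2j}$ may have a pole, and $\mathcal A$ has rank at most one. In particular all $f_s$ are finite at $x=0$, and for $j=2$
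\begin{equation}
f_s(x)=b_0(0)+b_1(0)\,sx+O(x^2).
\label{fs}
\end{equation}

The mixed $(K_2,K_1)$ part of $\Pi$ has the form $\mathcal D\sum_{k=0}^2b_k(p^2)\J^k$, where $\mathcal DX_1=(CX_1)_2$. Up to a factor, $\mathcal D$ sends the vector $\xi$ dual to $X_1$ to the traceless part of $p_{(a}\xi_{b)}$, so it is injective for all $p\ne0$. Again the $b_k$ have at most simple poles. Positivity of the full residue bounds the rank of this off-diagonal part by one, whereas a pole in $b_0$ would give rank three. So $b_0$ is regular. The helicity-1 entry, proportional to $x(b_0+b_1x+b_2x^2)$, is then finite at $x=0$.

We have shown that all of $W_1^{-1}$ is finite at $x=0$. By (\ref{W0}), $u_1u_2\neq0$. Next apply (\ref{fs}) to $G_2$. As $G$ has no helicity-1 part, $f_1=0$, whence $b_0(0)=b_1(0)=0$ and $f_2=O(x^2)$. But
\[
f_2=x^2\,(W_2)_{K_2K_2}/\det W_2 ,
\]
and $(W_2)_{K_2K_2}=u_2\neq0$ at $x=0$. Therefore $\det W_2(0)\neq0$, that is, $a\neq0$.

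Conversely, assume that $au_1u_2\neq0$ and couple sources $j$ to $\Phi$. In the equation for $K_j$, the only term in $K$ without derivatives is $u_jK_j$. The equation for $h$ consists of $aG$, derivatives of $\Phi$ and derivatives of $j$. Regarding $G$ as an arbitrary symmetric tensor, we get a square polynomial system
\[
\mathcal M(p)\Phi=\mathcal N(p)j,
\]
with $\mathcal M(0)$ block triangular. Its determinant is a Lorentz-invariant polynomial, hence a function of $p^2$. On the whole light cone it therefore equals $\det\mathcal M(0)=a^6u_2^5u_1^3u_0$. If $u_0\ne0$, there is no massless pole.

If $u_0=0$, the same argument shows that the propagator $\Pi'$ of the model with $K_0$ deleted is regular on the cone. Restoring $K_0$ by Gaussian elimination gives
\begin{equation}
\Pi=\Pi'+\frac{VV^\dagger}{w(p^2)},\qquad
\frac1w=(W_0^{-1})_{K_0K_0},\qquad w=Zp^2+O(p^4).
\label{Z}
\end{equation}
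Here $V$ is regular on the cone and its $K_0$ component is 1. The pole is simple and positive exactly when $Z>0$, and then has rank one. Equivalently, the eigenvalue of $W_0$ that vanishes at $x=0$ must begin with a positive multiple of $x^2$. This proves:

\medskip\noindent\textbf{Result 1.} \emph{A model (\ref{action}) is regular and unitary if and only if $au_1u_2\neq0$, its three blocks are healthy, and either $u_0\neq0$, or $u_0=0$ and $Z>0$. In the first case there is no massless particle. In the second there is exactly one, a scalar carried by the totally antisymmetric torsion $K_0$.}

\section{Introducing Derivatives of Arbitrary Order}

Let $W$ be a block, and let $\iota(x)$ be the number of its negative eigenvalues at real $x$. By Rellich's theorem \cite{Kato}, a Hermitian matrix analytic in a real parameter has, locally, analytic eigenvalues $\lambda_i$ and analytic orthonormal eigenvectors $e_i$. Since $W^{-1}=\sum_ie_ie_i^\dagger/\lambda_i$, a real pole $x_0$ is simple and obeys (\ref{healthy}) exactly when every $\lambda_i$ vanishing there has $x_0\lambda_i'(x_0)>0$.

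As $|x|$ grows through a real zero of $\det W$, $\iota$ drops by at most the multiplicity of that zero. Equality holds precisely in the case just described, and the multiplicity is then the rank of the residue. If $d$ is the number of non-zero complex roots of $\det W$, counted with multiplicity, it follows that
\begin{equation}
W\text{ is healthy}\iff d=\iota(0^+)-\iota(+\infty)+\iota(0^-)-\iota(-\infty).
\label{count}
\end{equation}

Thus each massive particle uses up one negative eigenvalue present near $x=0$, and these are fixed by (\ref{W0}) at any derivative order. Let $N_s$ be the number of particles of helicity $s$, with the massless scalar included in $N_0$. Writing $[\,\cdot\,]$ for 1 if the enclosed condition holds and for 0 otherwise, we get
\begin{equation}
\begin{aligned}
N_{\pm2}&\le[a<0]+[u_2<0],\\
N_{\pm1}&\le[u_1>0]+[u_2>0],\\
N_0&\le[a>0]+[u_1<0]+[u_2<0]+[u_0\le0].
\end{aligned}
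\label{bounds}
\end{equation}

We now show that these are the only restrictions. Fix $a,u_1,u_2\ne0$, $u_0\le0$, and a list of particles obeying (\ref{bounds}), which contains one massless scalar if $u_0=0$ and no massless particle otherwise. Build diagonal matrices $\Delta_s(x)$ from the matrices (\ref{W0}) as follows. For $s=1,2$, multiply each negative entry by $1-x/m$, by $1+x/m'$, by both or by neither, as the list requires. For $s=0$, use factors $1-x^2/m^2$, and put $x^2$ in the last entry if $u_0=0$. These matrices are healthy and have the desired spectrum.

In general the $\Delta_s$ do not come from a local Lagrangian, because locality ties the three blocks together at low orders in $x$. We shall instead construct a local model with
\begin{equation}
W_s=U_s^T\Delta_sU_s,\qquad\det U_s=1,\qquad U_s(0)=1,
\label{target}
\end{equation}
where the $U_s$ are real polynomials and $U_0(-x)=\Theta U_0(x)\Theta$. It has the same massive spectrum as the $\Delta_s$. If $u_0=0$, comparing determinants gives $Z=1$, so Result 1 applies.

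Start from $\mu=0$, $H=0$ and $U_s=1$. Suppose that, for some $k\ge1$, we have a local model with real blocks such that
\[
W_s-U_s^T\Delta_sU_s=x^kD_s+O(x^{k+1}).
\]
The $D_s$ are real and symmetric, and $\Theta D_0\Theta=(-1)^kD_0$. In each block, let $r$ be the last index and $\delta_i=\Delta_{ii}(0)$, so that $\delta_i\neq0$ for $i<r$.

\begin{enumerate}
\item Add multiples of $\langle K_2,\J^kK_2\rangle$, of $\langle K_1,\J^kK_1\rangle$ and, for even $k$, of $\langle K_0,\Box^{k/2}K_0\rangle$. The first changes the last diagonal entry of $D_2$ and the first one of $D_1$. The second changes only the last diagonal entry of $D_1$, and the third only that of $D_0$. Choosing the coefficients in this order, we arrange that in each block
\begin{equation}
D_{rr}=-\delta_r\sum_{i<r}D_{ii}/\delta_i .
\label{trace}
\end{equation}
For $s=0$ and odd $k$, both sides already vanish.

\item For $i,j<r$, set
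\[
X_{ij}=\frac{D_{ij}}{2\delta_i},\qquad X_{ir}=\frac{D_{ir}}{\delta_i},\qquad X_{rj}=0,\qquad X_{rr}=-\sum_{i<r}X_{ii}.
\]
Then $X$ is traceless, and (\ref{trace}) gives $\Delta(0)X+X^T\Delta(0)=D$. For $s=0$ we also have $\Theta X\Theta=(-1)^kX$.

\item There is a polynomial $Y=1+x^kX+O(x^{k+1})$ with $\det Y=1$, which for $s=0$ obeys $Y(-x)=\Theta Y(x)\Theta$. To build it, multiply together one elementary matrix for each off-diagonal entry of $X$ and, for each $i<r$, the matrix acting in the $(i,r)$ plane as
\[
\begin{pmatrix}1+\tau&x^{\beta}\tau^2\\-x^{-\beta}\tau^2&1-\tau+\tau^2-\tau^3\end{pmatrix},\qquad\tau=X_{ii}\,x^k .
\]
Here $\beta=1$ if $s=0$ and $\Theta_{ii}\ne\Theta_{rr}$, in which case $\tau\neq0$ only for even $k$; otherwise $\beta=0$. Replacing $U$ by $UY$ removes the error of order $x^k$.
\end{enumerate}

After five steps the error is divisible by $x^6$, and any such error is local. Indeed, take $l\geq4$, with $l$ even if $s=0$. Let $\ell$ be the polynomial of degree at most four that equals 1 at $s$, $(-1)^l$ at $-s$, and 0 at the other integers from $-2$ to 2. It has the parity of $l$, so $\mathcal P=x^l\ell(\J/x)$ is a polynomial in $\J$ and $p^2$ that selects the helicities $\pm s$. Consider the local terms
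\[
\langle K_j,\mathcal PK_j\rangle,\quad\langle G,\mathcal PG\rangle,\quad\langle G,\mathcal PK_{2,0}\rangle,
\]
\[
\langle G,\mathcal PCK_1\rangle,\quad\langle K_{2,0},\mathcal PCK_1\rangle,\quad\langle CK_2,\mathcal PCK_0\rangle .
\]
By (\ref{basis}), for each entry of $W_s$ one of these terms changes only that entry and its transpose. The change is a non-zero real multiple of $x^l$, $x^{l+1}$ or $x^{l+2}$, with the parity required by (\ref{parity}). Subtracting finitely many of them gives (\ref{target}) exactly.

It remains to evaluate (\ref{bounds}) for the eight sign choices of $(a,u_1,u_2)$. Two of them give the bounds $(0,1,3)$ and $(1,1,2)$, which are contained in the six listed below.

\medskip\noindent\textbf{Result 2.} \emph{A finite list of masses and helicities is the spectrum of a regular unitary model (\ref{action}) if and only if:}
\begin{itemize}
\item[(i)] \emph{all helicities lie in $\{0,\pm1,\pm2\}$;}
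\item[(ii)] \emph{at most one particle is massless, and it is a scalar;}
\item[(iii)] \emph{the triple $\big(\max(N_2,N_{-2}),\max(N_1,N_{-1}),N_0\big)$ is bounded, entry by entry, by one of}
\[
(2,1,2),\quad(2,0,3),\quad(1,2,1),\quad(1,1,3),\quad(1,0,4),\quad(0,2,2).
\]
\end{itemize}
\emph{In particular, the largest number of particles is eight: four of spin 2, two of spin 1 and two scalars.}

\medskip
The same signs limit the ultraviolet behaviour, by a spectral argument of the K\"all\'en-Lehmann type. For $s=2,0$, the dreibein propagator is $f/p^2$, with $f=(W_s^{-1})_{\Gamma\Gamma}$. If $f$ vanishes at infinity, then $f=\sum_ir_i/(x-x_i)$ with $x_ir_i\geq0$, so $f(0)\le0$. For $s=2$ we have $f(0)=1/a$. For $s=0$ we have $f(0)\ge-1/a$, since a massless scalar adds a finite non-negative term, as in (\ref{Z}). These cannot both be non-positive. Hence \emph{in no regular unitary model does the whole dreibein propagator fall faster than $1/p^2$}. This extends to torsion, and to all orders, the conflict found for fourth-order metric gravity in \cite{MO}.

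\section{Propagators and Excitation Modes of the Quadratic Action}

If $\mathcal L$ contains no derivatives of $T$ and $F$, its expansion to second order is
\begin{equation}
\mathcal L=a\tr F+\frac12\sum_{j=0}^2\Big[\alpha_j\langle T_j,T_j\rangle+2\gamma_j\langle T_j,F_j\rangle+\beta_j\langle F_j,F_j\rangle\Big].
\label{quad}
\end{equation}
With $\mu$, there are eleven parameters. The $\gamma_j$ are the mixing terms left open in \cite{HHPVV}. Since $e\tr F$ contributes $\frac12\langle K,QK\rangle-\frac12\langle\Gamma,Q\Gamma\rangle$, we have $u_j=aq_j+\alpha_jq_j^2$.

By Result 1 we may assume that $au_1u_2\ne0$. Take $u_0\neq0$ for the moment, and define
\[
g_j=\gamma_jq_j,\qquad z_j=g_j/u_j,\qquad c_j=\beta_j-g_j^2/u_j .
\]
Writing $X^2$ for $\langle X,X\rangle$, we obtain
\begin{equation}
2L=-a\langle\Gamma,Q\Gamma\rangle+\mu\langle A,F\rangle+\sum_j\big[u_j(K_j+z_jF_j)^2+c_jF_j^2\big].
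\label{square}
\end{equation}

Only the components of $A$ transverse in the form index enter $F$. We label them $I=2,V,\pi,\sigma$:
\[
A_2=\Gamma+K_2\ \ (s=2),\qquad A_V=\frac{K_2+K_1}{\sqrt2}\ \ (s=1),
\]
\[
A_\pi=\Gamma+K_1,\qquad A_\sigma=\frac{K_2+\sqrt2K_0}{\sqrt3}\ \ (s=0).
\]
The corresponding components of $F$ are $F_{(2)}=xA_2$, $F_{(V)}=xA_V$, $F_{(\pi)}=xA_\sigma$ and $F_{(\sigma)}=xA_\pi$.

Each $A_I$ is built from two variables, which appear in (\ref{square}) through two squares $\xi_1^2/v_1+\xi_2^2/v_2$. Put $B=\ell_1\xi_1+\ell_2\xi_2$, with the same coefficients $\ell_i$ as in $A_I$, and $y=\ell_1^2v_1+\ell_2^2v_2$. If $y\neq0$, the two squares equal $B^2/y$ plus the square of an auxiliary field, with constant coefficient. If $y=0$, they equal $2\lambda B$, with $\lambda$ a Lagrange multiplier. These changes of variables are triangular, with constant determinant.

Apart from the term in $\mu$ and an overall sign for $s=1$, each label therefore contributes
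\begin{equation}
\frac{(A_I+z_IF_{(I)})^2}{y_I}+c_IF_{(I)}^2 ,
\label{channel}
\end{equation}
where the first term means the constraint $A_I+z_IF_{(I)}=0$ if $y_I=0$. The coefficients are
\begin{equation}
\begin{array}{c|ccc}
I&y_I&z_I&c_I\\\hline
2&1/u_2+1/a&z_2&c_2\\
V&(1/u_1+1/u_2)/2&(z_1+z_2)/2&(c_1+c_2)/2\\
\pi&1/u_1-1/a&z_1&c_1\\
\sigma&(1/u_2+2/u_0)/3&(z_2+2z_0)/3&(c_2+2c_0)/3
\end{array}
\label{yzc}
\end{equation}
For $y_I\ne0$, we write (\ref{channel}) as $M_IA_I^2+2\rho_IA_IF_{(I)}+k_IF_{(I)}^2$, with
\[
M_I=1/y_I,\qquad\rho_I=z_I/y_I,\qquad k_I=c_I+z_I^2/y_I .
\]
If $u_0=0$, eliminating $K_2$ at fixed $A_\sigma$ gives the same form with
\[
M_\sigma=0,\qquad\rho_\sigma=g_0,\qquad k_\sigma=\frac{\beta_2+2\beta_0}3-\frac{(g_2-g_0)^2}{3u_2},
\]
and we count this case under $y_\sigma\neq0$. Finally, let $\nu_2=\mu+2\rho_2$, $\nu_V=\mu+2\rho_V$ and $\nu_0=\mu+\rho_\sigma+\rho_\pi$.

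For non-zero $y_2$ and $y_V$, the propagators of $A_2$ and $A_V$ are
\begin{equation}
\frac{i}{M_2+\nu_2x+k_2x^2},\qquad\frac{-i}{M_V+\nu_Vx+k_Vx^2}.
\label{prop}
\end{equation}
By (\ref{count}), a real polynomial $M+\nu x+kx^2$ with $M\neq0$ is healthy exactly when it is constant, or when $M<0$ and $k\ge0$. If instead $y_I=0$, the block in $(A_I,\lambda)$ has determinant $-(1+z_Ix)^2$. Then $\iota=1$ wherever it is invertible, so it is healthy only for $z_I=0$.

For the scalars, put $t=x^2$. When $y_\sigma y_\pi\neq0$, the block in $(A_\sigma,A_\pi)$ is
\begin{equation}
\begin{pmatrix}M_\sigma+k_\pi t&\nu_0x\\\nu_0x&M_\pi+k_\sigma t\end{pmatrix}.
\label{scalar}
\end{equation}
With $\{I,J\}=\{\sigma,\pi\}$, the following cases exhaust all possibilities.

\begin{enumerate}
\item $y_\sigma y_\pi\neq0$ and $k_\sigma k_\pi\ne0$. The determinant has degree two in $t$. For $M_\sigma\ne0$, (\ref{count}) requires $\iota(0)=2$ and $\iota(\infty)=0$. For $M_\sigma=0$, Result 1 requires $k_\pi-\nu_0^2/M_\pi>0$, and then (\ref{count}) requires $\iota(0^+)=1$ and $\iota(\infty)=0$. In both cases the conditions are equivalent to $k_\sigma,k_\pi>0$, $M_\pi<0$ and $M_\sigma\le0$.

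\item $y_\sigma y_\pi\neq0$, $k_I=0$ and $M_J\ne0$. Then $A_J$ is auxiliary and leaves $M_I+Z_It$, with
\begin{equation}
Z_I=k_J-\nu_0^2/M_J .
\label{Z1}
\end{equation}

\item $y_\sigma y_\pi\neq0$ and $M_\sigma=k_\pi=0$. The determinant is $-\nu_0^2t$, and Result 1 requires $\nu_0\neq0$ and $M_\pi<0$.

\item $y_J=0$ and $y_I\neq0$. The constraint $A_J=-z_JxA_I$ leaves $M_I+Z_It+k_Iz_J^2t^2$, with
\begin{equation}
Z_I=c_J-2z_J(\mu+\rho_I).
\label{Z2}
\end{equation}
A single polynomial in $t$ accommodates at most one particle, by (\ref{count}) and Result 1. So we need $k_Iz_J=0$, and we define $Z_I$ by (\ref{Z2}) only when this holds.

\item $y_\sigma=y_\pi=0$. With the two multipliers, the determinant is proportional to $(1-z_\sigma z_\pi t)^2$ and $\iota=2$ away from its zeros. We need $z_\sigma z_\pi=0$.
\end{enumerate}

We collect these cases below. A condition is understood to require that the quantities in it be defined.

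\medskip\noindent\textbf{Result 3.} \emph{The model (\ref{quad}), with any $\mu$, is regular and unitary if and only if $au_1u_2\neq0$ and one line holds for each of the three spins:}
\begin{center}
\begin{tabular}{ccl}
spin&particles&condition\\\hline
2&0&$y_2=z_2=0$, or $k_2=\nu_2=0$\\
&1&$y_2<0$, $k_2=0$, $\nu_2\neq0$\\
&2&$y_2<0$, $k_2>0$\\\hline
1&0&$y_V=z_V=0$, or $k_V=\nu_V=0$\\
&1&$y_V>0$, $k_V=0$, $\nu_V\ne0$\\
&2&$y_V>0$, $k_V<0$\\\hline
0&0&$y_\sigma=y_\pi=z_\sigma z_\pi=0$, or $Z_I=0\neq M_I$ for some $I$\\
&1&$Z_I>0$ and $M_I\le0$ for some $I$,\\
&&or $M_\sigma=k_\pi=0$, $M_\pi<0$, $\nu_0\neq0$\\
&2&$k_\sigma>0$, $k_\pi>0$, $M_\pi<0$, $M_\sigma\le0$\\\hline
\end{tabular}
\end{center}
\emph{The masses are given by the poles of (\ref{prop}) and by the zeros of $M_I+Z_It$ or of the determinant of (\ref{scalar}). Two particles of the same non-zero spin have opposite helicities. One scalar is massless exactly when $u_0=0$.}

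\medskip
The three sectors cannot be chosen independently. From (\ref{yzc}),
\begin{equation}
y_2+y_\pi=2y_V,\qquad
k_\pi=2k_V-k_2+\frac{(z_\pi y_2-z_2y_\pi)^2}{2y_2y_\pi y_V},
\label{sum}
\end{equation}
the second relation holding when $y_2y_\pi y_V\ne0$. In a unitary model, $k_2\ge0$ and $k_V\le0$ whenever they are defined. Consequently,
\begin{equation}
y_2y_\pi y_V<0\quad\Longrightarrow\quad k_\pi\le0 .
\label{key}
\end{equation}

Suppose that spins 2 and 1 both propagate. Then $y_2<0<y_V$, so $y_\pi>0$ and $k_\pi\le0$. With $M_\pi>0$, the table allows a scalar only if $Z_\sigma=k_\pi-\nu_0^2/M_\pi>0$, which fails.

Suppose next that there are two scalars, so that $y_\pi<0$ and $k_\pi>0$. A graviton would give $y_2<0$ and hence $y_V<0$. A vector would give $y_V>0$ and hence $y_2>0$. Either contradicts (\ref{key}).

All remaining possibilities occur. The triples $(y_I,z_I,c_I)$ for $I=2,V,\sigma$ can be prescribed freely: for a generic choice of $a$, (\ref{yzc}) then yields finite non-zero $u_j$. When $u_0=0$, the values of $\rho_\sigma$ and $k_\sigma$ are free as well. We may therefore choose as follows.
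\begin{itemize}
\item For any content of spins 2 and 1 and no scalar, take $y_\sigma=z_\sigma=c_\sigma=0$.
\item For one scalar and any spin-2 content, take $y_2<0$, $y_V=z_V=0$, $k_\sigma=0$, $M_\sigma\le0$, and $c_V$ so large that $Z_\sigma>0$.
\item For one scalar and any spin-1 content, take $y_V>0$, $y_2=z_2=0$, $k_\sigma=0$, $M_\sigma\le0$, and $-c_2$ so large that $Z_\sigma>0$.
\item For two scalars, take $y_2=z_2=0$, $y_V<0$, $k_V=\nu_V=0$, $k_\sigma>0$, $M_\sigma\le0$, and $-c_2$ so large that $k_\pi>0$.
\end{itemize}

\noindent\textbf{Result 4.} \emph{In a regular unitary model (\ref{quad}), the numbers of particles of spins $(2,1,0)$ are of one of the forms}
\[
(i,j,0),\qquad(i,0,1),\qquad(0,j,1),\qquad(0,0,2),\qquad i,j\in\{0,1,2\}.
\]
\emph{All fifteen cases occur. Each case with a scalar occurs both with and without a massless one.}

\medskip
In the parameters of \cite{HHPVV}, three of the inequalities in Eq.~(17) of that paper read
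\[
\frac1u+\frac1{s-u}<0,\qquad\frac1u-\frac1t>0,\qquad-\frac1t-\frac1{s-u}<0 .
\]
They correspond to $y_2<0$, $y_V>0$ and $y_\pi<0$, and the sum of the first and third contradicts the second. The generic conditions given there thus cannot hold together. Every unitary model lies on a surface where some modes are absent, and the mixing terms do not change this.

We finally turn to the action of \cite{HMV},
\[
\sa_1\mathcal R+\sa_2\mathcal T_{\alpha\beta\gamma}\mathcal T^{\alpha\beta\gamma}
+\sa_3\mathcal T_{\alpha\beta\gamma}\mathcal T^{\beta\gamma\alpha}
+\sa_4\mathcal T_{\alpha\beta}{}^\beta\mathcal T^\alpha{}_\gamma{}^\gamma+\sa_5\mathcal L_{CS},
\]
taking $\mathcal L_{CS}$ to be the Lorentz Chern-Simons term, so that $\mu\propto\sa_5$. The three torsion bilinears equal $2T^2$, $(\tr T)^2-T^2$ and $2T_1^2$. Hence $\beta_j=\gamma_j=0$ and
\[
\begin{aligned}
a&=-2\sa_1,& u_2&=2(\sa_1+2\sa_2-\sa_3),\\
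u_1&=2(2\sa_2-\sa_3+2\sa_4-\sa_1),& u_0&=4(4\sa_2+4\sa_3-\sa_1).
\end{aligned}
\]

For $\sa_5=0$ the blocks are constant and nothing propagates. The massless pole reported in \cite{HMV} is thus absent from the gauge-invariant amplitude.

For $\sa_5\neq0$, Result 3 requires $y_2\le0\le y_V$. If both vanish, there is again no particle. Otherwise $y_\pi>0$, and the scalar sector is admissible only if $y_\sigma=0$. Therefore the model is regular, unitary and propagates a particle if and only if $\sa_5\neq0$ and
\begin{equation}
\sa_3=-2\sa_2,\qquad
y_2=-\frac{2\sa_2}{\sa_1(\sa_1+4\sa_2)}\le0,\qquad
y_V=\frac{4\sa_2+\sa_4}{2(\sa_1+4\sa_2)(4\sa_2+2\sa_4-\sa_1)}\ge0,
\end{equation}
with non-zero denominators and with $y_2,y_V$ not both zero. There is a graviton of mass $1/|\mu y_2|$ if $y_2\neq0$, and a vector of mass $1/|\mu y_V|$ if $y_V\neq0$. Their helicities have opposite signs. For example, $(\sa_1,\sa_2,\sa_3,\sa_4)=(1,1,-2,0)$ gives both. The boundary $\sa_4=-4\sa_2$ is the known Minimal Massive Gravity \cite{MMG}, with no cosmological term and with its auxiliary one-form eliminated.

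\section{Concluding Comments}

For regular models, the tree-level spectrum problem around flat space is now solved at every derivative order. The possible spectra are governed by the signs of four constants: the Einstein coupling and the three contortion masses. A massless particle is compatible with unitarity, but only as a single scalar. Actions quadratic in the field strengths reach four particles, with or without curvature-torsion mixing. Derivatives of the field strengths raise this number to eight and allow the three spins to coexist, but no finite number of derivatives goes further.

Two limitations should be kept in mind. First, we have not classified models with accidental gauge symmetries, some of which are unitary; the massless limit of New Massive Gravity \cite{Deser} is an example. Second, all our statements concern the linearized theory. The constraint structure of torsion theories can change when interactions are restored \cite{BC2}, and we make no claim about the non-linear stability of the models found here. Result 3 supplies the complete list of regular quadratic candidates to which that test should be applied.

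\end{document}
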